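\documentclass[12pt,a4paper,final]{iopart}
\usepackage{iopams}
\usepackage{cite}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Rf}{R_{\mathrm{f}}}
\newcommand{\Rs}{R_{\mathrm{s}}}
\newcommand{\MS}{M_{\mathrm{S}}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title[]{Bracketing the stochastic micromagnetics of thin ferromagnetic films between two scalar-field models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar-field models are a convenient tool to study thermally activated domain wall motion in films with perpendicular anisotropy. Their connection with the stochastic Landau-Lifshitz-Gilbert equation, however, has rested on approximations of unknown size. Here, we replace these approximations by inequalities. We construct two scalar-field models that share the exact free energy of the out-of-plane magnetization and differ only in their friction. We prove that the transition rates and the Laplace-transformed autocorrelation functions of this component lie between the predictions of the two models, for any temperature, field, damping, disorder and sample size. In uniaxial films, the faster model has the micromagnetic flow mobility, static depinning field and creep barriers, and its low-temperature rates become exact, prefactor included, on approaching depinning. A constant friction gives these rates within a factor $1+\eta^{-2}$, with $\eta$ the damping constant. In addition, we show that the same factor bounds the effect of the internal angle on an elastic line, uniformly in temperature and length.
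\end{abstract}

\noindent{\it Keywords\/}: interfaces in random media, dynamical processes, metastable states, exact results

\section{Introduction}\label{sec:intro}

Many extended systems respond to a weak force through rare thermal jumps over barriers created by disorder. Domain walls in ultra-thin films with perpendicular anisotropy are among the best characterized examples~\cite{lemerle,metaxas}. With increasing field, their motion goes from activated \emph{creep}, through \emph{depinning}, to a linear \emph{flow}. The elastic-line model accounts for the universal aspects of this sequence~\cite{chauve}, while the properties of a given material enter through the stochastic Landau-Lifshitz-Gilbert (SLLG) equation~\cite{brown}.

Ginzburg-Landau models for the out-of-plane magnetization $m_z$ stand between these two descriptions~\cite{jagla,caballero18,caballero20}. Guruciaga \textit{et al.}~\cite{guruciaga} made them material-specific. Starting from the SLLG equation, they fixed the in-plane angle relative to the wall, discarded a group of gradient terms, and rescaled the stiffness and the anisotropy to restore the wall width and energy. After fitting the damping and the disorder, their simulations matched the Pt/Co/Pt data of~\cite{metaxas} in the three regimes. The error introduced by the reduction was not estimated.

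There are reasons to ask how large it is. The internal angle can alter the depinning of a rigid wall~\cite{lecomte}, affects the measured depinning exponents of an extended one~\cite{skaugen}, and can make its motion chaotic~\cite{perez}. Recent work relating pinning to material disorder accordingly uses full micromagnetic simulations~\cite{angeli}. Analytical micromagnetic rates are available for single particles~\cite{coffey} and, through Langer's theory~\cite{langer}, for non-uniform states at low temperature~\cite{braun}. To our knowledge, no scalar-field model of a disordered film has been related to the SLLG dynamics by a bound valid at finite temperature.

In this work, we obtain such bounds from both sides. Our main result, equation~\eref{main}, places the micromagnetic dynamics of $m_z$ between those of two reversible scalar fields. It involves no small parameter, and it allows for dipolar, Dzyaloshinskii-Moriya and in-plane field terms. We then determine what the scalar description gets exactly right in each regime of wall motion. This also reveals a systematic error in the tuning of~\cite{guruciaga}, which overestimates the pinning field of an anisotropy step by a factor $9/4$.

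Our arguments build on known ones. Zhang, Hartmann and Sch\"utte~\cite{zhang} showed that projecting a reversible diffusion on collective variables overestimates its rates. Gaudilli\`ere and Landim~\cite{gaudilliere} compared the rates of a non-reversible process with those of its symmetric part. The friction of the slower model is of the type introduced by Zwanzig~\cite{zwanzig}. What we add is a two-sided bound by \emph{scalar} models for the precessional dynamics, with explicit dependence on the damping, and its sharpening by the conservation of total spin. All results are analytical.

\section{From micromagnetism to two scalar-field models}\label{sec:model}

\subsection{Scalar-field theory for magnetic systems}\label{sec:scalar}

For a film with stiffness $A$, effective anisotropy $K$, saturation magnetization $\MS$ and damping constant $\eta>0$, the tuned model of~\cite{guruciaga} reads
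\begin{equation}\label{tuned}
\fl \frac{\MS}{\gamma\Gamma}\,\partial_t m_z=3A\nabla^2m_z+(6Km_z+\mu_0\MS H_z)(1-m_z^2)+\mathrm{noise},\qquad \Gamma=\frac{\eta}{1+\eta^2}\,,
\end{equation}
with $\gamma$ the gyromagnetic ratio and $H_z$ the applied field. Its noise vanishes at $m_z=\pm1$. A saturated film therefore does not fluctuate, and the micromagnetic equilibrium cannot be recovered.

We shall need a wider class of models. We divide the film into $N$ cells of volume $V$, write $m_{z,i}=\cos\theta_i$ with $\theta\in[0,\pi]^N$, and use units in which $k_B=\gamma/(\MS V)=1$. A scalar model is specified by a free energy $F(\theta)$ and a symmetric positive friction matrix $R(\theta)$, through the It\^o equation
\begin{equation}\label{langevin}
\rmd\theta=\left(-R^{-1}\nabla F+T\,\nabla\cdot R^{-1}\right)\rmd t+\sqrt{2TR^{-1}}\,\rmd B\,,
\end{equation}
where $B$ is a Brownian motion. This dynamics is reversible with respect to $\rme^{-F/T}$. With brackets denoting equilibrium averages, its Dirichlet form is
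\begin{equation}
\cD_R(f)=T\langle\nabla f\cdot R^{-1}\nabla f\rangle\,.
\end{equation}

We consider two kinds of observables. Let $\cA$ and $\cB$ be disjoint sets of configurations $\theta$, each the closure of an open set with regular boundary. For instance, $\cA$ may be the vicinity of a pinned wall, and $\cB$ the configurations in which a prescribed area has been swept. The first observable is the stationary frequency $\nu$ of transitions from $\cA$ to $\cB$. Dividing it by the equilibrium probability $p(\cA)$ gives the activation rate. The second is
\begin{equation}\label{Cdef}
C(\lambda)=\int_0^\infty\rme^{-\lambda t}\left\langle g(\theta(0))\,g(\theta(t))\,\mathbf{1}_{t<\tau}\right\rangle\rmd t\,,\qquad\lambda>0\,,
\end{equation}
where $g$ is any bounded function and $\tau$ is the time of first arrival at $\cB$. If $\cB$ is empty and $g$ is the total magnetization, $C$ determines the linear response to a field step. If $g=1$, it gives the Laplace transform of the distribution of $\tau$.

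For the model~\eref{langevin}, both quantities obey the usual variational principles
\begin{equation}\label{variational}
\nu_R=\min_{f|_{\cA}=0,\;f|_{\cB}=1}\cD_R(f)\,,\qquad
C_R(\lambda)=\max_{f|_{\cB}=0}\frac{\langle gf\rangle^2}{\lambda\langle f^2\rangle+\cD_R(f)}\,.
\end{equation}

\subsection{Micromagnetic theory}\label{sec:mm}

Each cell now carries a unit vector $\bi{m}_i$, with polar angle $\theta_i$ and azimuth $\varphi_i$. We write $\sigma_i=\sin\theta_i$. The energy $E$ can be any smooth function of these vectors. We call it \emph{uniaxial} if
\begin{equation}\label{energy}
E=\sum_{\langle ik\rangle}J_{ik}(1-\bi{m}_i\cdot\bi{m}_k)+E_z(m_{z,1},\dots,m_{z,N})\,,
\end{equation}
with $J_{ik}>0$ on the bonds of a connected lattice and $E_z$ an arbitrary smooth function. This includes the energy used in~\cite{guruciaga}, with any realization of the disorder.

Let $\nabla=(\nabla_\theta,\nabla_\varphi)$ be the gradient on the product of spheres, with $(\nabla_\varphi)_i=\sigma_i^{-1}\partial_{\varphi_i}$. The operation $\bi{m}_i\times$ rotates tangent vectors as $\Omega(v_\theta,v_\varphi)=(-v_\varphi,v_\theta)$. In Gilbert's form, the SLLG equation is
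\begin{equation}\label{sllg}
(\eta+\Omega)\,\partial_t\bi{m}=-\nabla E+\mathrm{noise}\,,
\end{equation}
with a Stratonovich white noise of strength $2\eta T$~\cite{brown}. We define $M=(\eta+\Omega)^{-1}$. Since $\Omega\nabla f$ is divergence-free for every $f$, the generator is
\begin{equation}
\mathcal{L}f=T\Gamma\nabla^2f-(M\nabla E)\cdot\nabla f=T\rme^{E/T}\,\nabla\cdot\left(\rme^{-E/T}M^{\tr}\nabla f\right).
\end{equation}
The Gibbs distribution is stationary, but precession makes the dynamics non-reversible.

To any function $h$ we associate the current $j=M^{\tr}\nabla h$, so that
\begin{equation}\label{current}
\nabla_\theta h=\eta j_\theta+j_\varphi\,,\qquad\nabla_\varphi h=\eta j_\varphi-j_\theta\,.
\end{equation}
Integration by parts gives $-\langle\psi\mathcal{L}h\rangle=T\langle\nabla\psi\cdot j\rangle$, and equation~\eref{current} gives
\begin{equation}\label{Dh}
\cD(h)\equiv T\langle\nabla h\cdot j\rangle=T\eta\langle|j|^2\rangle=T\Gamma\langle|\nabla h|^2\rangle\,.
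\end{equation}

We regard $\cA$ and $\cB$ as sets of micromagnetic states, with no restriction on the azimuths. Let $h$ solve $\mathcal{L}h=0$ outside them, with $h=0$ on $\cA$ and $h=1$ on $\cB$. Transition path theory identifies the frequency as $\nu=\cD(h)$, whether or not the diffusion is reversible (see~\cite{e}, and proposition~1.8 of~\cite{lu}). If $f$ has the same values as $h$ on $\cA$ and $\cB$, the choice $\psi=f-h$ shows that
\begin{equation}\label{nuid}
\nu=\cD(h)=T\langle\nabla f\cdot j\rangle\,.
\end{equation}
Similarly, $C(\lambda)=\langle gh\rangle$ if $h$ solves $(\lambda-\mathcal{L})h=g$ outside $\cB$ and vanishes on $\cB$. In that case, for every $f$ vanishing on $\cB$,
\begin{equation}\label{Cid}
\langle gf\rangle=\lambda\langle fh\rangle+T\langle\nabla f\cdot j\rangle\,,\qquad C(\lambda)=\lambda\langle h^2\rangle+\cD(h)\,.
\end{equation}
By the Lax-Milgram theorem, each problem has a unique solution with square-integrable gradient.

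\subsection{Linking the models}\label{sec:link}

We choose the free energy as
\begin{equation}\label{F}
F(\theta)=-T\ln\int\rme^{-E/T}\,\rmd\varphi-T\sum_i\ln\sigma_i\,.
\end{equation}
All equilibrium averages of functions of $m_z$ are then the same in equations~\eref{langevin} and~\eref{sllg}. It remains to choose the friction.

The \emph{fast} model is defined by
\begin{equation}\label{Rf}
\Rf=\eta+\frac{1}{\eta}\,nn^{\tr}\,,\qquad n=\frac{\sigma}{|\sigma|}\,,
\end{equation}
if the energy is uniaxial, and by $\Rf=\eta$ otherwise.

To define the \emph{slow} model, we hold $\theta$ fixed and let the azimuths relax with the generator
\begin{equation}
\mathcal{L}_\varphi=\sum_i\sigma_i^{-2}\left[T\partial_{\varphi_i}^2-(\partial_{\varphi_i}E)\,\partial_{\varphi_i}\right].
\end{equation}
We denote averages over this process by $\langle\cdot\rangle_\theta$. The fluctuating torque on cell $i$ is $\xi_i=\partial_{\theta_i}E-\langle\partial_{\theta_i}E\rangle_\theta$, and we set
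\begin{equation}\label{Rs}
\Rs=\left(\eta+\frac1\eta\right)(1+\zeta)\,,\qquad
\zeta_{ik}(\theta)=\frac1T\int_0^\infty\langle\xi_i(0)\,\xi_k(t)\rangle_\theta\,\rmd t\,.
\end{equation}
For given $N$ and $T$, the matrix $\zeta$ is bounded. Indeed, $\sigma_i^{-2}\geq1$ and $E$ is bounded, so the spectral gap of $\mathcal{L}_\varphi$ has a positive lower bound independent of $\theta$.

With the subscripts f and s labelling the two models, our main result is the following. \emph{For every smooth energy, every $N$, every $T,\eta,\lambda>0$, and all $\cA$, $\cB$ and $g$ as above, the SLLG dynamics satisfies}
\begin{equation}\label{main}
\nu_{\mathrm{s}}\leq\nu\leq\nu_{\mathrm{f}}\qquad\mathrm{and}\qquad C_{\mathrm{f}}(\lambda)\leq C(\lambda)\leq C_{\mathrm{s}}(\lambda)\,.
\end{equation}
The proof rests on one inequality for each model.

We begin with the fast one. Let $h$ solve either of the two problems of \Sref{sec:mm}. For a uniaxial energy, uniqueness implies that $h$ is invariant under a common rotation of all the azimuths. Thus $\sigma\cdot\nabla_\varphi h=0$, and equation~\eref{current} yields $n\cdot j_\varphi=n\cdot j_\theta/\eta$. It follows that
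\begin{equation}
\eta|j|^2\geq\eta|j_\theta|^2+\eta\,(n\cdot j_\varphi)^2=j_\theta\cdot\Rf\,j_\theta\,.
\end{equation}
For a general energy, $\eta|j|^2\geq j_\theta\cdot\Rf\,j_\theta$ holds trivially. If $f$ depends only on $\theta$, then $\nabla f\cdot j=\nabla f\cdot j_\theta$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{ineq1}
T\,|\langle\nabla f\cdot j\rangle|\leq\cD_{\mathrm{f}}(f)^{1/2}\,\cD(h)^{1/2}\,.
\end{equation}

For the slow model, we consider $\bar h(\theta)=\langle h\rangle_\theta$. It is enough to treat smooth $h$, the general case following by density. Since $\langle\xi_i\rangle_\theta=0$, there is a function $\chi_i$ with $\mathcal{L}_\varphi\chi_i=\xi_i$. In terms of it,
\begin{equation}
\zeta_{ik}=T^{-1}\langle\xi_i(-\mathcal{L}_\varphi)^{-1}\xi_k\rangle_\theta=\langle\nabla_\varphi\chi_i\cdot\nabla_\varphi\chi_k\rangle_\theta\,,
\end{equation}
so $\zeta$ is symmetric and non-negative. Differentiating $\bar h$ and integrating by parts in $\varphi$, we find
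\begin{equation}
\partial_{\theta_i}\bar h=\langle\partial_{\theta_i}h\rangle_\theta-T^{-1}\langle h\,\xi_i\rangle_\theta
=\langle\partial_{\theta_i}h+\nabla_\varphi\chi_i\cdot\nabla_\varphi h\rangle_\theta\,.
\end{equation}
For any $a\in\mathbb{R}^N$, the Cauchy-Schwarz inequality then gives
\begin{equation}
(a\cdot\nabla\bar h)^2\leq\left[a\cdot(1+\zeta)a\right]\langle|\nabla h|^2\rangle_\theta\,.
\end{equation}
We take $a=(1+\zeta)^{-1}\nabla\bar h$, simplify, multiply by $T\Gamma$ and average over $\theta$. The result is
\begin{equation}\label{ineq2}
\cD_{\mathrm{s}}(\bar h)\leq\cD(h)\,.
\end{equation}

We can now conclude. In the transition problem, $\bar h$ equals $0$ on $\cA$ and $1$ on $\cB$, so $\nu_{\mathrm{s}}\leq\cD_{\mathrm{s}}(\bar h)\leq\nu$. Equations~\eref{nuid} and~\eref{ineq1} give $\nu\leq\cD_{\mathrm{f}}(f)$ for every admissible $f(\theta)$, that is, $\nu\leq\nu_{\mathrm{f}}$. In the correlation problem, equations~\eref{Cid} and~\eref{ineq1} give
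\begin{equation}
\langle gf\rangle^2\leq\left[\lambda\langle f^2\rangle+\cD_{\mathrm{f}}(f)\right]C\,,
\end{equation}
which is $C_{\mathrm{f}}\leq C$. Finally, equations~\eref{variational} and~\eref{ineq2}, together with $\langle\bar h^2\rangle\leq\langle h^2\rangle$, give
\begin{equation}
C^2=\langle g\bar h\rangle^2\leq C_{\mathrm{s}}\left[\lambda\langle\bar h^2\rangle+\cD_{\mathrm{s}}(\bar h)\right]\leq C_{\mathrm{s}}\,C\,.
\end{equation}
This proves equation~\eref{main}.

For a single uniaxial particle, $\zeta=0$ and $\Rf=\Rs$. The bounds then coincide, and we recover Brown's closed dynamics for the polar angle~\cite{brown}.

The bounds also control the waiting time of a wall. The mean time $\tau_{\cA\cB}$ needed to reach $\cB$ after entering $\cA$ equals $\nu^{-1}$ times the probability that $\cA$ was visited more recently than $\cB$~\cite{e,lu}. That probability lies between $p(\cA)$ and $1-p(\cB)$, and hence
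\begin{equation}
\frac{p(\cA)}{\nu_{\mathrm{f}}}\leq\tau_{\cA\cB}\leq\frac{1-p(\cB)}{\nu_{\mathrm{s}}}\,.
\end{equation}

\section{Domain wall dynamics}\label{sec:dynamics}

We now go through the three regimes for a uniaxial film with $N\geq2$. The energy~\eref{energy} splits as $E=E_0(\theta)+W(\theta,\varphi)$, where
\begin{eqnarray}
E_0=\sum_{\langle ik\rangle}J_{ik}\left[1-\cos(\theta_i-\theta_k)\right]+E_z\,,\\
W=\sum_{\langle ik\rangle}J_{ik}\sigma_i\sigma_k\left[1-\cos(\varphi_i-\varphi_k)\right]\geq0\,.\label{W}
\end{eqnarray}
The inequality $E\geq E_0$ is the familiar diamagnetic inequality. Equation~\eref{F} adds to $E_0$ the free energy of a ferromagnetic XY model, and $F\to E_0$ in the open cube $(0,\pi)^N$ as $T\to0$.

\subsection{Flow}

At $T=0$, in continuum notation and physical units, the fast model becomes
\begin{equation}\label{fastpde}
\fl \frac{\MS}{\gamma}\left[\eta\,\partial_t\theta+\frac{\sin\theta}{\eta}\,\frac{\int\sin\theta\,\partial_t\theta\,\rmd\bi{r}}{\int\sin^2\theta\,\rmd\bi{r}}\right]
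=2A\nabla^2\theta-2K(\bi{r})\sin\theta\cos\theta-\mu_0\MS H_z\sin\theta\,.
\end{equation}
The material constants appear without rescaling. The non-local term is a uniform shift of the applied field, proportional to the rate of change of the total magnetization.

In a clean strip, we insert $\theta=2\arctan\exp[(x-vt)/\Delta]$ with $\Delta=\sqrt{A/K}$. The first two terms on the right-hand side cancel, and $\partial_t\theta=-(v/\Delta)\sin\theta$. Equation~\eref{fastpde} is thus solved exactly by
\begin{equation}
v=\frac{\eta}{1+\eta^2}\,\gamma\mu_0H_z\Delta\,,
\end{equation}
which is the precessional flow velocity of micromagnetism~\cite{walker,malozemoff}. The constant friction $R_0=\eta+1/\eta$, which is the one used in equation~\eref{tuned}, gives the same velocity. Flow data therefore cannot distinguish $\Rf$ from $R_0$.

\subsection{Depinning}

We call a state \emph{untwisted} if all $\sigma_i>0$ and the azimuths can be given real values that differ by less than $\pi$ across every bond. This excludes vortices and net windings of the in-plane magnetization. If such a state is stationary, then
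\begin{equation}
0=\sum_i\varphi_i\,\partial_{\varphi_i}E=\sum_{\langle ik\rangle}J_{ik}\sigma_i\sigma_k\,(\varphi_i-\varphi_k)\sin(\varphi_i-\varphi_k)\,.
\end{equation}
Every term is non-negative, so $\varphi$ is uniform and $\theta$ is a critical point of $E_0$. Conversely, every critical point of $E_0$ in the open cube gives a stationary state with uniform $\varphi$. Since $E\geq E_0$, with equality for uniform $\varphi$, local minima correspond to local minima. \emph{The static depinning field, defined as the largest field at which a stable untwisted wall exists, is therefore exactly that of the scalar energy $E_0$}, for any disorder and damping.

The model~\eref{tuned} does not have this property. Consider a straight wall at a step where the anisotropy rises from $K_1$ to $K_2=K_1+\delta K$, with $m_z\to1$ on the side of $K_1$ and $m_z\to-1$ on the other. On each side, the static versions of equations~\eref{fastpde} and~\eref{tuned} conserve, respectively,
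\begin{eqnarray}
A\theta'^2-K\sin^2\theta+\mu_0\MS H_z\cos\theta\,,\\
\case{3}{2}Am_z'^2-\case{3}{2}K(1-m_z^2)^2+\mu_0\MS H_z\left(m_z-\case{1}{3}m_z^3\right).
\end{eqnarray}
The constants are fixed by the two domains. Matching the profile and its slope at the step, where $m_z=m_0$, gives
\begin{equation}
\delta K(1-m_0^2)=2\mu_0\MS H_z\qquad\mathrm{and}\qquad\case{3}{2}\,\delta K(1-m_0^2)^2=\case{4}{3}\,\mu_0\MS H_z\,.
\end{equation}
The largest fields correspond to $m_0=0$. For this value the squared slopes are positive on both half-lines, so the profiles exist. The first model yields the known micromagnetic threshold $\mu_0H_z=\delta K/(2\MS)$ (see~\cite{angeli}). The second yields $9\,\delta K/(8\MS)$, which is $9/4$ times larger for any step height. A fit to velocity data may absorb such a factor. However, Voronoi disorder is made of these steps, so the intensity fitted in~\cite{guruciaga} should not be identified with the anisotropy spread of the material.

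To study the dynamics near a stationary state with uniform $\varphi$, we set $x_i=\delta\theta_i$ and $y_i=\sigma_i\delta\varphi_i$. Equation~\eref{sllg} linearizes to
\begin{equation}\label{linear}
\eta\dot x-\dot y=-Px\,,\qquad\eta\dot y+\dot x=-Qy\,,
\end{equation}
where $P$ is the Hessian of $E_0$ and
\begin{equation}
y\cdot Qy=\sum_{\langle ik\rangle}J_{ik}\sigma_i\sigma_k\left(\frac{y_i}{\sigma_i}-\frac{y_k}{\sigma_k}\right)^2.
\end{equation}
The matrix $Q$ is non-negative and its kernel is spanned by $n$. We denote its smallest positive eigenvalue by $q$. Eliminating $y$ from a mode that grows as $\rme^{\omega t}$, we obtain
\begin{equation}\label{growth}
\left[P+\omega R(\omega)\right]x=0\,,\qquad R(\omega)=\eta+\omega\,(\eta\omega+Q)^{-1}\,.
\end{equation}
The eigenvalue of $R(\omega)$ is $\eta+1/\eta$ along $n$. The others lie between $\eta$ and the smaller of $\eta+1/\eta$ and $\eta+\omega/q$. Consequently,
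\begin{equation}\label{Rbounds}
\Rf\leq R(\omega)\leq R_0\,,\qquad R(\omega)\leq\left(1+\frac{\omega}{\eta q}\right)\Rf\,.
\end{equation}
Thus $\Rf$ is the exact friction of slow motions, while $R_0$ is its high-frequency limit.

\subsection{Creep}

Let $E^*$ be the lowest possible maximum of $E_0$ along a path from $\cA$ to $\cB$, and let $U=E^*-\min_{\cA}E_0$ be the scalar barrier. \emph{For any disorder, the micromagnetic activation rate satisfies}
\begin{equation}\label{arrhenius}
\lim_{T\to0}T\ln\frac{\nu}{p(\cA)}=-U\,.
\end{equation}

To prove it, fix $\epsilon>0$. No path inside $\{E_0<E^*-\epsilon/2\}$ joins $\cA$ to $\cB$. Hence there is an admissible Lipschitz function $f(\theta)$ whose gradient vanishes wherever $E_0<E^*-\epsilon$. With $Z$ the partition function, $E\geq E_0$ implies $Z\nu\leq Z\cD_{\mathrm{f}}(f)\leq c\,T\rme^{-(E^*-\epsilon)/T}$.

In the other direction, take a nearly optimal path with uniform $\varphi$. Its small translates fill a tube in which $E\leq E^*+\epsilon$. Along each translate $h$ goes from $0$ to $1$, so the integral of $|\nabla h|^2$ over the tube has a positive lower bound independent of $T$. Equation~\eref{Dh} gives $Z\nu\geq c'T\rme^{-(E^*+\epsilon)/T}$. Finally, $T\ln[Zp(\cA)]\to-\min_{\cA}E_0$, and equation~\eref{arrhenius} follows. The same estimates apply to a scalar model with bounded, uniformly positive friction and free energy $F$ or $E_0$.

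The prefactors can also be compared when the transition goes through a single saddle $\theta^*$. Precisely, we assume that:
\begin{enumerate}
\item $\theta^*$ is a critical point of $E_0$ in the open cube, outside $\cA\cup\cB$, whose Hessian $P$ is invertible with exactly one negative eigenvalue;
\item $\{E_0\leq E^*\}\cup\cA\cup\cB$ is the union of two closed sets, containing $\cA$ and $\cB$ respectively, that meet only at $\theta^*$;
\item a path in the open cube joins the interiors of $\cA$ and $\cB$, with $E_0<E^*$ except at $\theta^*$, where $E_0=E^*$.
\end{enumerate}
The matrix $\omega R(\omega)$ increases strictly from zero to infinity, so equation~\eref{growth} has a unique solution $\omega>0$ at $\theta^*$. Let $\omega_{\mathrm{f}}$ and $\omega_0$ be the solutions obtained with $\Rf$ and $R_0$ in place of $R(\omega)$. Let $\nu_0$ be the frequency of the scalar model with free energy $F$ and friction $R_0$. We show in the appendix that the three frequencies take Langer's form with a common static factor, so that
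\begin{equation}\label{ratios}
\lim_{T\to0}\frac{\nu}{\nu_{\mathrm{f}}}=\frac{\omega}{\omega_{\mathrm{f}}}\,,\qquad\lim_{T\to0}\frac{\nu}{\nu_0}=\frac{\omega}{\omega_0}\,.
\end{equation}

Since the lowest eigenvalue of $P+\omega R(\omega)$ is zero, equation~\eref{Rbounds} implies $\omega_0\leq\omega\leq\omega_{\mathrm{f}}$ and $\omega[1+\omega/(\eta q)]\geq\omega_{\mathrm{f}}$. Moreover, $\Rf\geq\eta$ implies $\omega_{\mathrm{f}}\leq(1+\eta^{-2})\,\omega_0$. We arrive at
\begin{equation}\label{lowT}
1\leq\lim_{T\to0}\frac{\nu}{\nu_0}\leq1+\frac{1}{\eta^2}\,,\qquad
\frac{1}{1+\omega_{\mathrm{f}}/(\eta q)}\leq\lim_{T\to0}\frac{\nu}{\nu_{\mathrm{f}}}\leq1\,.
\end{equation}
The first pair of bounds is independent of the field, the disorder and the size of the sample. It shows that the term $\zeta$ can be dropped from the lower bound at low temperature.

Suppose now that the field approaches a value at which the saddle merges with a pinned state in the open cube, with a single soft mode $e$ of unit norm. The negative eigenvalue of $P$ tends to zero, and so does $\omega_{\mathrm{f}}$, while $q$ stays positive. By equation~\eref{lowT}, \emph{the fast model then gives the exact low-temperature rate, including its prefactor.} To first order in the small eigenvalue, the growth rate of a scalar model is inversely proportional to $e\cdot Re$. The error made with the constant friction therefore tends to
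\begin{equation}\label{error}
\frac{\omega}{\omega_0}\;\longrightarrow\;\frac{1+\eta^2}{\eta^2+(n\cdot e)^2}\,.
\end{equation}
This equals $1$ when the wall moves rigidly, $e=n$. It approaches $1+\eta^{-2}$ when the soft mode involves only a small part of a long wall. For the value $\eta=0.255$ of~\cite{guruciaga}, the latter factor is about $16$.

\section{Domain walls as elastic lines}\label{sec:line}

The bounds become fully explicit for a wall described by its position $u_i$, in units of $\Delta$, and its internal angle $\varphi_i$ at $N$ points. In suitable time units, Slonczewski's equations~\cite{malozemoff,lecomte,perez} read
\begin{equation}
\eta\dot u_i-\dot\varphi_i=-\partial_{u_i}E+\mathrm{noise}\,,\qquad\eta\dot\varphi_i+\dot u_i=-\partial_{\varphi_i}E+\mathrm{noise}\,,
\end{equation}
with independent white noises of strength $2\eta T$ and $E=E_{\mathrm{line}}(u)+E_{\mathrm{int}}(\varphi)$. The first term contains the elasticity, the pinning potential, the field, and a potential that confines the wall to the sample. The second is any smooth periodic function. It may include the in-plane anisotropy responsible for Walker breakdown and Bloch lines.

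These equations have the form~\eref{sllg}, with $u$ in place of $\theta$ and $\sigma_i=1$, and the proof of \Sref{sec:link} applies. Here $F=E_{\mathrm{line}}$ up to a constant and $\xi_i=0$. Therefore $\Rs=\eta+1/\eta$ and $\Rf=\eta$, and both bounding models are the ordinary elastic line. They differ by a rescaling of time by $\kappa=1+\eta^{-2}$. With $\nu_{\mathrm{line}}$ and $C_{\mathrm{line}}$ referring to the friction $\eta+1/\eta$, equation~\eref{main} becomes
\begin{equation}\label{line}
\nu_{\mathrm{line}}\leq\nu\leq\kappa\,\nu_{\mathrm{line}}\,,\qquad
\kappa^{-1}C_{\mathrm{line}}(\lambda/\kappa)\leq C(\lambda)\leq C_{\mathrm{line}}(\lambda)\,.
\end{equation}
\emph{This holds at every temperature and field, for every length and every realization of the disorder.}

It was already noted that, for a separable energy, the internal angle takes the same value at a minimum and at the adjacent saddle~\cite{ryu}. Equation~\eref{line} goes beyond the energy landscape, since it includes all entropic and precessional effects. They change the effective barrier $-T\ln[\nu/p(\cA)]$ by at most $T\ln\kappa$, which is $2.8\,T$ for $\eta=0.255$. In this model, the internal angle thus cannot modify the exponent with which the effective creep barriers diverge at small fields.

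\section{Conclusions}\label{sec:conclusions}

We replaced the approximate reduction of the SLLG equation to a scalar field by a pair of inequalities. They involve two reversible models with the exact equilibrium statistics of $m_z$, and they hold for any temperature, damping, energy and sample size.

For uniaxial films, the fast model reproduces the flow of a clean wall, the static depinning field of untwisted walls, and the creep barriers. Its low-temperature rates become exact on approaching depinning. The constant friction used so far is accurate at low temperature within a factor $1+\eta^{-2}$. The rescaling of material constants in the tuned Ginzburg-Landau model, on the other hand, distorts the pinning, and equation~\eref{fastpde} shows how to avoid it.

These results have limits. For the two-dimensional film we have no size-independent estimate of $\zeta$, so the width of the interval~\eref{main} at finite temperature must be computed for each system. The low-temperature limits are taken on a fixed lattice, and the range of fields in which the fast model is nearly exact shrinks as $q$ decreases. Finally, we bounded rates and correlation functions. The steady velocity through many successive traps also depends on where the wall stops after each jump, so our results do not determine it, nor the depinning exponents. We have not refitted the experimental curves, which would be the natural way to obtain the disorder parameters of a material from these models.

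\appendix
\section*{Appendix. Low-temperature prefactors}
\setcounter{section}{1}

We prove equation~\eref{ratios} by adapting the test functions and flows of Bovier \textit{et al.}~\cite{bovier} and of Landim, Mariani and Seo~\cite{landim}. The three models are treated together, and the common normalization $Z$ is omitted.

Near the path of assumption (iii) we use $d$ coordinates $z$, centred on the saddle, in which the equilibrium density is $\rho=w\,\rme^{-\mathcal{E}/T}$.
\begin{itemize}
\item For the SLLG equation, all functions involved are invariant under rotations. We take $z=(\theta-\theta^*,\varphi_2-\varphi_1,\dots,\varphi_N-\varphi_1)$, so $d=2N-1$, $\mathcal{E}=E$ and $w=2\pi\prod_i\sigma_i$. We write $M$ for the mobility in these coordinates. Assumptions (ii) and (iii) carry over to $E$, because $W>0$ unless $\varphi$ is uniform.
\item For the scalar models, $z=\theta-\theta^*$, $d=N$, $\mathcal{E}=E_0$ and $M=R^{-1}$. By Laplace's method,
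\begin{equation}\label{wscalar}
w=[1+o(1)]\,2\pi\,(2\pi T)^{(N-1)/2}\,(\det W'')^{-1/2}\prod_i\sigma_i
\end{equation}
uniformly near the path, where $W''$ is the Hessian of $W$ in the relative azimuths. In addition, $w\leq(2\pi)^N$ everywhere.
\end{itemize}
In all cases, equations~\eref{Dh} and~\eref{nuid} and their scalar analogues give
\begin{equation}\label{appid}
\nu=T\int\rho\,\nabla h\cdot M\nabla f\,,\qquad\nu\geq c\,T\int\rho\,|\nabla h|^2
\end{equation}
for any admissible $f$. Here and below, $c>0$ denotes constants independent of $T$.

\textit{The unstable direction.} Let $\mathsf{H}$ be the Hessian of $\mathcal{E}$ at the saddle, which is invertible with one negative eigenvalue. Let $\omega$ be the growth rate of the model considered, so that $M\mathsf{H}b=-\omega b$ for some $b\neq0$. Set $\ell=-\mathsf{H}b/\omega$. Then $M\ell=b$ and $\ell\cdot b>0$, and we normalize $b$ by $\ell\cdot b=\omega$. The matrix $G=\mathsf{H}+\ell\ell^{\tr}$ annihilates $b$. Its other $d-1$ eigenvalues are positive, because $G\geq\mathsf{H}$. Hence $G+\ell\ell^{\tr}$ is positive definite.

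By the Morse lemma, $\{\mathcal{E}\leq E^*\}$ is locally a double cone. The last property shows that its halves lie on opposite sides of the plane $\ell\cdot z=0$. By (ii) and (iii), they belong to different closed sets. We choose the sign of $b$ so that the side of $\cB$ is $\ell\cdot z>0$.

\textit{The test function.} Fix a small $r>0$. For $|z|<r$ we take $f=\Phi(\ell\cdot z/\sqrt{T})$, with $\Phi$ the standard normal distribution function. For $|z|>r$, assumption (ii) provides a fixed smooth $f_0$ that equals $0$ near the closed set containing $\cA$, and $1$ near the one containing $\cB$. We set $f=f_0$ for $|z|>2r$ and interpolate with a fixed cutoff in the shell $r<|z|<2r$.

By compactness, $\mathcal{E}>E^*+c$ wherever $\nabla f_0\neq0$, and also at the points of the shell where $f_0$ differs from the indicator of $\ell\cdot z>0$. At the other points with $|z|<2r$, we have
\begin{equation}
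|\nabla f|^2\leq\frac{\mathrm{const}}{T}\,\rme^{-(\ell\cdot z)^2/T}\,,\qquad\mathcal{E}-E^*+(\ell\cdot z)^2\geq c|z|^2\,.
\end{equation}
The contribution of $|z|>r$ to $\int\rho|\nabla f|^2$ is thus exponentially smaller than $\rme^{-E^*/T}$.

\textit{The flow.} Near the saddle, in a thin cylinder of fixed radius with axis $b$, we define
\begin{equation}
X=\left(\frac{T}{2\pi}\right)^{1/2}w(0)\;b\;\exp\left(-\frac{E^*+z\cdot Gz/2}{T}\right).
\end{equation}
This field is divergence-free because $Gb=0$. Since $b\cdot\mathsf{H}b=-\omega^2<0$, the path of (iii) can be taken smooth, simple, and directed along $b$ near the saddle. We continue each flow line along this path until it enters $\cA$ and $\cB$, conserving its flux, inside a thin tube where $\mathcal{E}<E^*-c$. Outside the cylinder and the tube, $X=0$.

The total flux $I$ is a Gaussian integral over the plane $\ell\cdot z=0$. On this plane the determinant of $\mathsf{H}$ is $(\ell\cdot\mathsf{H}^{-1}\ell)\det\mathsf{H}/|\ell|^2=|\det\mathsf{H}|/|\ell|^2$, while the normal component of $b$ is $\omega/|\ell|$. Therefore
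\begin{equation}\label{flux}
I=[1+o(1)]\,\frac{\omega}{2\pi}\,\frac{(2\pi T)^{d/2}\,w(0)}{|\det\mathsf{H}|^{1/2}}\,\rme^{-E^*/T}\,.
\end{equation}
Since $h$ goes from $0$ to $1$ along the flow lines, $\int X\cdot\nabla h=I$.

\textit{Comparison.} In the variable $z/\sqrt{T}$, the fields $X$ and $T\rho M\nabla f$ have the same leading form at each point. Near the saddle, their squares divided by $\rho$ are bounded by a constant times $Tw(0)\exp[-(E^*+c|z|^2)/T]$, because $G+\ell\ell^{\tr}$ is positive definite. Away from it, both contribute exponentially less than $\rme^{-E^*/T}$. Dominated convergence gives
\begin{equation}
\int\rho^{-1}\,|X-T\rho M\nabla f|^2=o(TI)\,.
\end{equation}
By equation~\eref{appid} and the Cauchy-Schwarz inequality, $|\nu-I|=o(\sqrt{\nu I})$, and hence $\nu/I\to1$.

For the SLLG equation, $\det\mathsf{H}=\det P\,\det W''$. For the scalar models, $\det\mathsf{H}=\det P$ and $w$ is given by equation~\eref{wscalar}. The ratio $I/\omega$ in equation~\eref{flux} is thus asymptotically the same in the three cases, which proves equation~\eref{ratios}.

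\end{document}
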